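\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}

\title{\bf On the Absence of Sources in ``Generalized Einstein manifolds''
with an Arbitrary Force Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Panahi and Mehrafarin (gr-qc/9801062) showed that Akbar-Zadeh's description of
the Einstein--Maxwell system by ``Generalized Einstein manifolds'' admits no
sources. Their argument concerns one particular connection. We treat an
{\it arbitrary} velocity-dependent force, requiring only that the connection
reduce to the Levi-Civita connection on the light cone. The generalized
Einstein condition then makes the Ricci tensor non-negative on null vectors
and, in even dimensions, zero on some null vector at every point. Massive
matter, charged or neutral, is therefore excluded. The obstruction is the Euler
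characteristic of the celestial sphere. We prove a local converse, which shows
that this obstruction is absent in odd dimensions, and we show that the growth
conditions at the light cone are sharp. The source-free Maxwell equations are
also derived for every connection asymptotic to that of Akbar-Zadeh.
\end{abstract}

\begin{description}
\item[\it Keywords:]
Generalized Einstein manifolds; Sprays; Einstein--Maxwell system; No-go theorem
\item[\it MSC:]
83C22, 53C60, 83Exx
\item[\it PACS:]
04.40.Nr, 04.50.+h
\end{description}

\vspace{1.0cm}
\noindent In \cite{AZ}, H. Akbar-Zadeh called a Finslerian manifold a
``Generalized Einstein manifold'' (GEM) when its Ricci directional curvature
does not depend on the direction. He equipped spacetime with a Finslerian
connection built from the Maxwell tensor, and proposed to describe charged
matter in this way. Panahi and Mehrafarin \cite{PM} showed that the scheme is
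source-free. They found that the scalar curvature of this connection is
independent of direction only if the current vanishes. The mass density, which
had been taken proportional to the charge density, then vanishes as well
\cite{note}. The same connection has since been studied by Voicu \cite{V}, who
adds the sources as separate terms, and an electromagnetic Ricci curvature of
Einstein--Maxwell spacetimes has been considered by Assouline and Manini
\cite{AM}. Pfeifer and Relancio \cite{PR} have obtained the source-free
Einstein--Maxwell equations from one scalar equation on the cotangent bundle.
In all these works the force is the Lorentz force, so one may still hope that
another connection would make room for sources. Our purpose is to show that, in
four dimensions, no connection which leaves the motion of light unchanged can
accommodate massive matter. The main statement is (B) below.

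Let $(M,g)$ be a connected, time-oriented spacetime of dimension $n\ge3$ and
signature $(+,-,\dots,-)$, with Levi-Civita connection $\nabla$ and Ricci tensor
$R_{ij}$. All fields are smooth. For a future timelike vector $v$ put
$\alpha=\sqrt{g(v,v)}$ and $u=v/\alpha$. A Berwald connection on these vectors
is determined by its spray, that is, by its equation of paths
$\dot v^i+2G^i(x,v)=0$, with $G^i$ positively homogeneous of degree two in $v$.
{\it Every} spray can be written uniquely as
\begin{equation}
2G^i=\Gamma^i_{jk}v^jv^k-\alpha^2X^i(x,u)+2\alpha P(x,u)\,v^i\,,
\qquad g(X,u)=0\,. \label{spray}
\end{equation}
Here $X$ is the force per unit mass, and $P$ measures the departure of the
parameter from proper time. The Ricci curvature of the spray is \cite{Shen}
\begin{equation}
{\rm Ric}=2\frac{\partial G^i}{\partial x^i}
-v^j\frac{\partial^2G^i}{\partial x^j\partial v^i}
+2G^j\frac{\partial^2G^i}{\partial v^j\partial v^i}
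-\frac{\partial G^i}{\partial v^j}\frac{\partial G^j}{\partial v^i}
=\alpha^2\,\cR(x,u)\,, \label{ric}
\end{equation}
and the connection defines a GEM if $\cR=C(x)$. As scalar curvature we take
\begin{equation}
H=\frac12\,g^{ij}\frac{\partial^2{\rm Ric}}{\partial v^i\partial v^j}
=n\cR-\frac12\Delta\cR\,, \label{H}
\end{equation}
where $\Delta$ is the Laplacian of the hyperbolic space $g(u,u)=1$ at fixed
$x$. On a GEM, $H=nC(x)$.

We need $\cR$ in terms of $X$ and $P$. In a local orthonormal frame
$e_0,e_a$ ($a=1,\dots,n-1$) write
$$
u=(\gamma,p)\,,\quad p=r\omega\,,\quad |\omega|=1\,,\quad
\gamma=\sqrt{1+r^2}\,,\quad k=(1,\omega)\,,\quad
\partial_a=\partial/\partial p^a\,.
$$
Thus $\omega$ ranges over the celestial sphere $S^{n-2}$, the vector $k$ is
null, and $X^0=p^aX^a/\gamma$. Put
$$
E=-g(X,X)\,,\qquad D=\partial_aX^a-X^0/\gamma\,.
$$
Let a dot on $P$ denote the proper time derivative along the solutions of
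$\nabla_uu=X$, and let $\nabla_i$ act on functions of $(x,u)$ with $u$ parallel
transported. Then
\begin{equation}
\cR=R(u,u)-\frac14\,(4-r\partial_r)E+\cN+(n-1)(P^2-\dot P)\,, \label{main}
\end{equation}
where $R(u,u)=R_{ij}u^iu^j$ and
\begin{equation}
\cN=-\nabla_iX^i+\frac12\left(u^j\nabla_jD+X^a\partial_aD\right)
+\frac14\Big(\frac{X^0}{\gamma}\Big)^2-\frac14\,\partial_aX^b\,\partial_bX^a\,.
\label{N}
\end{equation}
The last term of (\ref{main}) is the standard change of the Ricci curvature
under a projective change of spray \cite{Shen}. To obtain the rest, set $P=0$
and $f^i=\alpha^2X^i$, and write $f^i_j=\partial f^i/\partial v^j$. Evaluating
(\ref{ric}) at the origin of normal coordinates gives
\begin{equation}
{\rm Ric}=R(v,v)-\nabla_if^i+\frac12\,v^j\nabla_jf^i_i
+\frac12\,f^j\frac{\partial f^i_i}{\partial v^j}-\frac14\,f^i_jf^j_i\,.
\label{def}
\end{equation}
At $\alpha=1$ we have $f^i_j=Z^iu_j+N^i_j$, where $Z=(2-r\partial_r)X=2X-Nu$,
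$N^i_0=0$ and $N^i_a=\partial_aX^i$. For any vector $w$ one has
$w^a\partial_au=w-g(u,w)e_0/\gamma$. Differentiating $g(u,X)=0$ therefore gives
$$
g(u,Nw)=-g(X,w)+g(u,w)X^0/\gamma\,,\qquad g(u,Z)=-X^0/\gamma\,.
$$
It follows that $f^i_i=D$ and
$$
f^i_jf^j_i=g(u,Z)^2+2g(u,NZ)+N^i_jN^j_i
=(4-r\partial_r)E-\Big(\frac{X^0}{\gamma}\Big)^2
+\partial_aX^b\,\partial_bX^a\,.
$$
Since $f$ is tangent to the shell $\alpha=1$, substitution in (\ref{def})
proves (\ref{main}).

The symbols $o$ and $O$ will refer to $\gamma\to\infty$, uniformly in $\omega$
and locally uniformly in $x$. We write $h=o_2(\gamma^m)$ if
$\partial_x^{\,\beta}\partial_p^{\,\delta}h=o(\gamma^{m-|\delta|})$ for all
multi-indices with $|\beta|+|\delta|\le2$, and define $O_2(\gamma^m)$ likewise.
For $X$ these symbols refer to the frame components. They do not depend on the
choice of frame. Note that $\nabla_i$ does not raise the order in $\gamma$,
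because it contains $\partial_a$ only with coefficients linear in $u$.

First we take up the Maxwell equations. Let $F_{ij}(x)$ be the Maxwell tensor
and $J^j=\nabla_iF^{ij}$ its current. The connection of \cite{AZ} is the one
with $P=0$ and with the Lorentz force $X^i=KF^i{}_ju^j$, where $K\ne0$ is a
constant. For it, $f^i_j=K(F^i{}_lu^lu_j+F^i{}_j)$ at $\alpha=1$, so
$f^i_i=0$, and (\ref{def}) gives the known expression (cf.\ \cite{V})
\begin{equation}
\cR_L=W(u,u)-KJ_ju^j+\frac14K^2F_{rs}F^{rs}\,,\qquad
W_{ij}=R_{ij}+\frac12K^2F_{li}F^l{}_j\,. \label{lor}
\end{equation}
For $n=4$, (\ref{H}) then gives $H=R+\frac32K^2F_{rs}F^{rs}-\frac52KJ_ju^j$,
which is eq (5) of \cite{PM}. The derivation of $J=0$ in \cite{PM} relies on
this exact formula. Only the behaviour of the connection at high energy is
really needed:

\begin{quote}
(A) {\it Suppose that $X^i=KF^i{}_ju^j+o_2(1)$, $P=o(1)$ and
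$\dot P=o(\gamma)$. If $H$ depends on $x$ only, then $J=0$. If the connection
defines a GEM, then in addition $W_{ij}$ is proportional to $g_{ij}$.}
\end{quote}
To prove this, compare (\ref{main}) with its value for the Lorentz force. The
correction to $X$ changes $E$ and $r\partial_rE$ by $o(\gamma)$. It changes $D$
and $\nabla_jD$ by $o(\gamma^{-1})$, and $\cN$ by $o(1)$. Hence
$\cR=\cR_L+o(\gamma)$. Let $W^\circ$ be the trace-free part of $W$, and at
fixed $x$ put
$$
h=\cR-H/n-W^\circ(u,u)=-KJ_ju^j+o(\gamma)\,.
$$
A trace-free quadratic form in $u$ is annihilated by $\Delta-2n$. So, by
(\ref{H}) and $H=H(x)$, we have $\Delta h=2nh$. The positive function
$h_0=\gamma^2-1/n$ satisfies the same equation. For every $\epsilon>0$ the
solutions $\epsilon h_0\pm h$ tend to $+\infty$ with $\gamma$, and a solution
cannot have a negative minimum. Thus $|h|\le\epsilon h_0$, and so $h=0$.
Dividing by $\gamma$ and letting $\gamma\to\infty$, we find $J_jk^j=0$ for all
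null $k$, that is, $J=0$. On a GEM we have $\cR=H/n$, and $h=0$ gives
$W^\circ=0$.

The condition $P=o(1)$ cannot be replaced by $P=O(1)$. For the Lorentz force
and $P=\varphi(x)$, equations (\ref{main}) and (\ref{lor}) show that $H=H(x)$
whenever $KJ_j=-(n-1)\partial\varphi/\partial x^j$. This allows, for instance,
a uniform charge density in Minkowski space.

We now turn to the Einstein--Maxwell equations, and abandon any relation between
the connection and the Maxwell tensor. The gravitational term $\Gamma^i_{jk}u^ju^k$
in (\ref{spray}) is of order $\gamma^2$. We call the connection
{\it admissible} if the other terms are of lower order:
\begin{equation}
X=o_2(\gamma^2)\,,\qquad P=o(\gamma)\,,\qquad \dot P=o(\gamma^2)\,. \label{adm}
\end{equation}
The equation of paths then tends to the null geodesic equation of $g$ as $v$
approaches the light cone. The Lorentz force is $O_2(\gamma)$, so the
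connection of \cite{AZ} and all those of (A) are admissible. Apart from
(\ref{adm}) the force is arbitrary. It may involve any number of fields, depend
on $u$ in any manner, and need not come from a Lagrangian.

\begin{quote}
(B) {\it If an admissible connection defines a GEM, then $R(k,k)\ge0$ for every
null vector $k$. If moreover $n$ is even, then at every point of $M$ there is a
null vector $l\ne0$ with $R(l,l)=0$.}
\end{quote}
For the proof, observe that (\ref{adm}) makes $D$ and $\nabla_jD$ of order
$o(\gamma)$, and $\partial_aD$ of order $o(1)$. Every term of (\ref{N}) is then
$o(\gamma^2)$, and so is $P^2-\dot P$. Also $R(u,u)=r^2R(k,k)+O(1)$. Therefore,
for any admissible connection,
\begin{equation}
\cR=r^2R(k,k)+\frac14\,r^5\,\partial_r\Big(\frac{E}{r^4}\Big)+o(r^2)\,.
\label{asy}
\end{equation}
Fix $x$. On a GEM the left side is bounded, whence
$$
\partial_r(E/r^4)=-4r^{-3}\left[R(k,k)+o(1)\right]\,.
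$$
By (\ref{adm}), $E/r^4\to0$. We may thus integrate from $r$ to $\infty$ at
fixed $\omega$, and obtain
\begin{equation}
E=2r^2R(k,k)+o(r^2)\,. \label{E}
\end{equation}
Now split the spatial part of $X$ into its component $X_\parallel$ along
$\omega$ and its part $X_\perp$ orthogonal to $\omega$. Since
$X^0=rX_\parallel/\gamma$,
$$
E=|X_\perp|^2+X_\parallel^2/\gamma^2=|X_\perp|^2+o(r^2)\,.
$$
For each $r$, $Y_r(\omega)=X_\perp(r\omega)/r$ is a tangent vector field on the
celestial sphere, and (\ref{E}) says that
\begin{equation}
|Y_r(\omega)|^2\longrightarrow 2R(k,k)\qquad
\mbox{uniformly on } S^{n-2}\,. \label{Y}
\end{equation}
This gives $R(k,k)\ge0$. If $n$ is even, the sphere has Euler characteristic
$2$, so each $Y_r$ has a zero $\omega_r$ \cite{Mil}. At any limit point of
$\omega_r$ as $r\to\infty$, (\ref{Y}) gives $R(k,k)=0$. This proves (B). For
the Lorentz force, the last step reduces to the known existence of a principal
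null direction of a two-form in even dimensions \cite{MCPP}.

To draw the physical consequence, let $n$ be even and let $g$ satisfy
\begin{equation}
R_{ij}-\frac12Rg_{ij}-\Lambda g_{ij}
=\kappa\left(T^{\rm em}_{ij}+T^{\rm m}_{ij}\right),\qquad
T^{\rm em}_{ij}=-F_{li}F^l{}_j+\frac14g_{ij}F_{rs}F^{rs}\,, \label{ein}
\end{equation}
with $\kappa>0$ and a matter tensor $T^{\rm m}_{ij}(x)$. Since
$T^{\rm em}(k,k)\ge0$ for null $k$, statement (B) gives $T^{\rm m}(l,l)\le0$.
But dust of density $\rho\ge0$ and velocity $U$ has
$T^{\rm m}(l,l)=\rho\,g(U,l)^2$, which forces $\rho=0$. In the same way no
perfect fluid with positive sum of density and pressure can be present. For a
gas of any number of species, $T^{\rm m}(l,l)$ is the integral of $g(\pi,l)^2$
over the momenta $\pi$ of the particles, so the gas contains no massive
particles. Hence {\it in even dimensions, an admissible GEM contains no massive
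matter of any of these kinds, and no current carried by it.} Nothing has been
assumed here about charge-to-mass ratios, and neutral matter is excluded too.
The full GEM condition is needed for this, since $H=H(x)$ holds for the
Levi-Civita connection of every metric.

If the force grows no faster than the Lorentz force, the Ricci tensor is
restricted much further:

\begin{quote}
(C) {\it Let $n=4$, and let an admissible connection with $X=O_2(\gamma)$
define a GEM. Then at each point either
$$
R_{ij}=\lambda g_{ij}+a\,l_il_j\,,\qquad a\ge0\,,
$$
with $l$ null, or
$$
R_{ij}=\lambda g_{ij}+a\,m_im_j+b\,m'_im'_j\,,\qquad a,b>0\,,
$$
with $m,m'$ orthonormal and spacelike.}
\end{quote}
Indeed, the fields $Y_r$ are now bounded in $C^2(S^2)$. A subsequence converges
in $C^1$ to a field $Y$ with $|Y|^2=2R(k,k)$. Take $l$ as in (B) and a second
null vector $l'$ with $g(l,l')=1$. Let $m,m'$ be an orthonormal basis of their
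orthogonal complement. The null directions other than $l'$ are represented by
$$
k_z=l+z_1m+z_2m'+\tfrac12|z|^2l'\,,\qquad z\in\mathbb R^2\,.
$$
As $z=0$ is a minimum with value zero,
$$
R(k_z,k_z)=q_2(z)+|z|^2q_1(z)+\tfrac14|z|^4R(l',l')\ge0\,,
$$
where $q_2$ is a non-negative quadratic form and $q_1$ is linear. Recall that a
quadratic form vanishing on the light cone is a multiple of $g$. If $q_2=0$,
non-negativity near $z=0$ gives $q_1=0$. Since $g(l,k_z)=|z|^2/2$, we then have
the first alternative.

If $q_2\ne0$, the differential of $Y$ at its zero $l$ does not vanish. By the
inverse function theorem, $Y$ is equivalent near $l$ to a map
$(z_1,z_2)\mapsto(z_1,\psi(z_1,z_2))$. If the zero is isolated, its index is
therefore $0$ or $\pm1$. The indices of a field with isolated zeros on $S^2$
add up to $2$ \cite{Mil}, so $Y$ has another zero, and we choose it as $l'$.
Then $R(l',l')=0$, and non-negativity for large $z$ gives $q_1=0$. Suppose that
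$q_2$ has rank one. Then $R(k,k)=s^2$ on the sphere, where $s=g(e,k)$ for some
spacelike vector $e$. The function $s$ vanishes on a circle, on which
$ds\ne0$, and the $C^1$ field $Y$ vanishes there too. So $Y/s$ extends to a
continuous field of length $\sqrt2$ on $S^2$, which is impossible. Hence $q_2$
has rank two, and a rotation of $m,m'$ gives the second alternative.

The first alternative with $a>0$ is the algebraic type of a null Maxwell field.
The second, with $a=b$, is that of a non-null one \cite{Rai}. Statement (C)
also restricts massless matter. In the second case the momenta of a gas would
have to be orthogonal to both $l$ and $l'$, which no causal vector is. In the
first case they must be parallel to $l$. Of all gases, only a single beam of
massless particles escapes the argument.

We next show that (B) is essentially the whole of the local obstruction. We use
the following property of reparametrizations, in which $\cR_0$ denotes the value
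of (\ref{main}) for a given force $X$ and $P=0$:

\begin{quote}
{\it Let $X=O(\gamma^2)$ and $\cR_0=O(\gamma^2)$, and let $C(x)$ be any
function. Every point has a neighbourhood over which there is a smooth $P$,
defined for all $u$, with $\cR=C$, $P=O(\gamma)$ and $\dot P=O(\gamma^2)$. If
$\cR_0=o(\gamma^2)$, then $P=o(\gamma)$ and $\dot P=o(\gamma^2)$.}
\end{quote}
By (\ref{main}), we must solve the Riccati equation
\begin{equation}
\dot P=P^2+\sigma\,,\qquad \sigma=(\cR_0-C)/(n-1)\,, \label{ricc}
\end{equation}
and what needs proof is uniformity in $u$. Take a compact coordinate box $B$
centred at the point, with a time coordinate $t$ whose level sets are
spacelike. Along the solutions of $\nabla_uu=X$ in $B$, the component $u^t$ is
comparable to $\gamma$, the coordinate velocity is bounded, and
$|d\gamma/dt|\le c\gamma$. Hence there is a neighbourhood $V$ of the point with
the following property. The solution through any $(x,u)$ with $x\in V$ reaches
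$t=0$ inside $B$, and on the way $\gamma$ stays within a factor $2$ of its
value $\gamma_*$ at $(x,u)$. Integrate (\ref{ricc}) along it with $P=0$ at
$t=0$. Then $y=P/\gamma_*$ satisfies
$$
|dy/dt|\le c'(y^2+\epsilon)\,,\qquad
\epsilon=\sup\{|\sigma|/\gamma^2:\ x\in B,\ \gamma\ge\gamma_*/2\}\,,
$$
where $c'$ is independent of $(x,u)$, and $\epsilon$ is bounded. As long as
$|y|\le1$, this gives $|y|\le\epsilon(e^{c'|t|}-1)$. After shrinking $V$, the
right side is less than $1$ for every $u$. So $P$ exists, depends smoothly on
$(x,u)$, and satisfies $|P|\le{\rm const}\cdot\epsilon\gamma_*$. The estimate of
$\dot P$ follows from (\ref{ricc}). Finally, if $\cR_0=o(\gamma^2)$ then
$\epsilon\to0$ as $\gamma_*\to\infty$.

The converse of (B) now reads:

\begin{quote}
(D) {\it Suppose that $R(k,k)\ge0$ for all null $k$. If $n$ is even, suppose
also that there is a continuous field of null directions $l$ with $R(l,l)=0$.
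Then every point has a neighbourhood which is a GEM for some admissible
connection. The function $C(x)$ may be prescribed, and the force may be taken to
be the Lorentz force for all $\gamma$ below any given bound.}
\end{quote}
To construct the force, work over a small compact neighbourhood. For odd $n$,
let $\xi$ be a unit tangent field on the odd-dimensional sphere $S^{n-2}$. For
even $n$, pull back a constant vector field by stereographic projection from
$l(x)$, and let $\xi$ be its normalization. This is defined away from $l(x)$,
and can be chosen continuous in $x$. In both cases
$$
Y=\sqrt{2R(k,k)}\;\xi
$$
extends to a continuous tangent field on the whole sphere, depending
continuously on $x$. Choose smooth tangent fields $Y^{(j)}(x,\omega)$ converging
uniformly to $Y$, and let $c_j$ be their $C^2$ norms in $(x,\omega)$. Choose
radii with $r_{j+1}\ge2r_j>0$ and $r_j\ge j(c_j+c_{j+1})$. Let $\chi$ be a
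smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
$X^0=0$ and
$$
X^a=r\widetilde Y^a\,,\qquad
\widetilde Y=Y^{(j)}+\chi(r/r_j)\left(Y^{(j+1)}-Y^{(j)}\right)
\qquad (r_j\le r\le r_{j+1})\,.
$$
For $r\le r_1$ extend $X$ smoothly, keeping $g(X,u)=0$. Taking $r_1$ large, we
can make it the Lorentz force below the given bound. On the $j$-th interval,
the derivatives of $\widetilde Y$ of order at most two in $x$, $\omega$ and
$\log r$ are bounded by a constant times $r/j$. Thus $X=o_2(\gamma^2)$.
Moreover $\widetilde Y\to Y$ and $r\partial_r\widetilde Y\to0$ uniformly. Since
$E=r^2|\widetilde Y|^2$, equation (\ref{asy}) gives $\cR_0=o(\gamma^2)$. The
reparametrization above completes the proof.

So {\it in odd dimensions every solution of (\ref{ein}) whose matter obeys the
null energy condition is locally an admissible GEM, whatever its sources.} The
connections of (D) are not canonical, and we do not offer them as a
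unification. They show that the exclusion of massive matter in (B) is due to
the parity of the dimension.

The growth conditions (\ref{adm}) cannot be weakened from $o$ to $O$. For $P$,
this follows by applying the reparametrization to the Lorentz force. With
$P=O(\gamma)$ and $\dot P=O(\gamma^2)$, every pair $(g,F)$ is locally a GEM, no
matter what its sources are. For $X$, take the Einstein static universe
$\mathbb R\times S^3$ of unit radius, which is filled with dust and has
$R(k,k)=2$ for all $\omega$. Let $e_0$ be its parallel time direction, and put
$P=0$ and $X=c(e_0-\gamma u)=O_2(\gamma^2)$ with $c$ constant. Then
$$
R(u,u)=2r^2\,,\qquad E=c^2r^2\,,\qquad D=-3c\gamma\,,\qquad
\cN=\tfrac14c^2(r^2-3)\,,
$$
and (\ref{main}) gives $\cR=(2-\frac14c^2)r^2-\frac34c^2$. For $c^2=8$ this is
a GEM.

Finally, for the Lorentz force even the freedom in $P$ is of no use on a
complete spacetime:

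\begin{quote}
(E) {\it Let $(M,g)$ be null geodesically complete, and let $W(k,k)\ge0$ for
all null $k$. If the Lorentz force together with some $P$, of arbitrary growth,
defines a GEM on $M$, then $W(k,k)=0$ for all null $k$.}
\end{quote}
The proof adapts the familiar Riccati argument for conjugate points \cite{Tip},
which is also used in the projective geometry of sprays \cite{CS}. Let $x(s)$
be a future-directed null geodesic, and put $\eta(s)=\max(0,1-|s|/L)$. For small
$\epsilon>0$, solve $\nabla_vv^i=\epsilon KF^i{}_jv^j$ from $x(0)$, with a
future initial velocity of length $\epsilon$ that tends to $x'(0)$ as
$\epsilon\to0$. These curves are Lorentz force trajectories with
$\alpha=\epsilon$, and they converge to the geodesic in $C^1[-L,L]$. Along such
a curve $y=\epsilon P$ satisfies $\epsilon^2(C-\cR_L)=(n-1)(y^2-y')$, by
(\ref{main}). Integrating by parts,
$$
\int\left[(n-1)\eta'^2-\epsilon^2(\cR_L-C)\eta^2\right]ds
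=(n-1)\int(\eta'+y\eta)^2\,ds\ge0\,.
$$
By (\ref{lor}), $\epsilon^2(\cR_L-C)\to W(x',x')$ uniformly on $[-L,L]$.
Therefore
$$
\int W(x',x')\,\eta^2\,ds\le2(n-1)/L\,,
$$
and letting $L\to\infty$ proves (E).

Under (\ref{ein}) we have
$W(k,k)=\kappa T^{\rm m}(k,k)+(\kappa-\frac12K^2)T^{\rm em}(k,k)$. The value
$K^2=2\kappa$ is the one for which the conclusion of (A), together with $dF=0$,
is the source-free Einstein--Maxwell system with a cosmological constant. For
this value and all smaller ones, (E) shows that matter obeying the null energy
condition has $T^{\rm m}(k,k)=0$ for every null $k$. This excludes dust and all
gases, massless ones included, in every dimension. We make no such claim for
$K^2>2\kappa$.

We conclude that the absence of sources found in \cite{PM} is not an accident
of the connection chosen in \cite{AZ}. In four dimensions, no admissible
connection can make a spacetime containing massive matter into a Generalized
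Einstein manifold.

\begin{thebibliography}{99}
\bibitem{note}
Our account of the physical part of \cite{AZ} follows \cite{PM}. None of the
proofs given here depends on it.
\end{thebibliography}

\end{document}
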